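\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A dichotomy for knot genus in a fixed 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of deciding whether a knot in a fixed compact 3-manifold has genus at most $g$. If the manifold is orientable, with any boundary, we show that the problem is in \textbf{co-NP}, as conjectured by Lackenby and Yazdi. If it is non-orientable, we show that the problem is \textbf{NP}-hard. In the orientable case the manifold may even be part of the input, provided that its first Betti number grows slowly. We also prove that computing the crosscap number of a knot in the 3-sphere is \textbf{NP}-hard.
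\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in the interior of a compact connected 3-manifold $M$. A \emph{spanning surface} for $K$ is a compact connected embedded surface with boundary $K$, and a \emph{Seifert surface} is an orientable spanning surface. The \emph{genus} $g(K)$ is the least genus of a Seifert surface, or $\infty$ if there is none. It vanishes only for the unknot, so the following problem contains that of unknot recognition.

\medskip
\noindent\textbf{Problem}: \textsc{3-manifold knot genus}.\\
\emph{Input}: A triangulation of $M$ with $t$ tetrahedra, a knot $K$ in its 1-skeleton, and an integer $g\geq 0$ in binary.\\
\emph{Input size}: The sum $s$ of $t$ and the number of digits of $g$.\\
\emph{Question}: Is $g(K)\leq g$?
\medskip

For orientable manifolds, Agol, Hass and Thurston \cite{AHT} showed that this problem is \textbf{NP}-complete, and they asked what happens when the manifold is fixed. We write \textsc{Knot genus in $M$} for the problem in which the input is known to triangulate a fixed manifold $M$. Lackenby \cite{La21} placed it in \textbf{co-NP} for the 3-sphere and other rational homology spheres. Lackenby and Yazdi \cite[Theorems 1.1 and 1.2]{LY} obtained the same conclusion for every orientable $M$ with empty or toroidal boundary, when $K$ is drawn on a fixed surgery diagram of $M$. They conjectured that the condition on the boundary can be dropped \cite[Section 1.3]{LY}. (The survey \cite[Theorem 11.2]{LaSurvey} omits that condition, but \cite{LY} leaves the general case open.)

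Our main result covers all compact 3-manifolds.

\begin{thm}\label{main}
Let $M$ be a fixed compact connected 3-manifold, with arbitrary boundary.
\begin{enumerate}
\item If $M$ is orientable, then \textsc{Knot genus in $M$} is in \textbf{co-NP}.
\item If $M$ is non-orientable, then \textsc{Knot genus in $M$} is \textbf{NP}-hard.
\end{enumerate}
Thus, unless $\mathbf{NP}=\textbf{co-NP}$, the problem is in \textbf{co-NP} exactly when $M$ is orientable.
\end{thm}

Both parts also hold for more rigid ways of presenting the knot; see Section \ref{sec:rep}.

Lackenby and Yazdi also asked whether it suffices to fix the first Betti number instead of the manifold \cite[Section 1.2]{LY}. It does, and the Betti number can be allowed to grow.

\begin{thm}\label{betti}
Consider \textsc{3-manifold knot genus} for compact orientable $M$, and put $b=\min\{b_1(M),b_2(M)\}$. The inequality $g(K)>g$ can be verified in non-deterministic time
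\[ (b+1)^{O(b)}\,s^{O(1)}. \]
With the integer programming algorithm of the preprint \cite{IP}, this improves to $2^{O(b)}s^{O(1)}$. The implied constants are universal.
\end{thm}

So the problem is in \textbf{co-NP} for manifolds with $b=O(\log t/\log\log t)$, and, using \cite{IP}, for those with $b=O(\log t)$. Nothing else in this paper relies on \cite{IP}.

The proof of Theorem \ref{main}(2) also applies to a classical invariant. The \emph{crosscap number} of a knot in $S^3$ is the least first Betti number of a non-orientable spanning surface. Jaco, Rubinstein, Spreer and Tillmann \cite{JRST} gave algorithms to compute it.

\begin{thm}\label{crosscap}
It is \textbf{NP}-hard to decide, given a diagram of a knot in $S^3$ and an integer $c$, whether the knot has crosscap number at most $c$.
\end{thm}

The closest hardness results that we know of allow either the manifold to vary, as in \cite{AHT} and in the work of Burton, de Mesmay and Wagner on non-orientable surfaces \cite{BMW}, or the number of link components to grow, as in Lackenby's work on unoriented links \cite{La17}.

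\subsection{Ingredients of the proof}

(1) As in \cite{LY}, the starting point for the orientable case is the following result \cite[Theorem 1.5]{La21}.

\begin{thm}[Lackenby]\label{lackenby}
The following problem is in \textbf{NP}. Given a triangulated compact orientable 3-manifold, an integral simplicial 1-cocycle $\phi$ and an integer $k$, both in binary, decide whether the Poincar\'e dual of $\phi$ has Thurston norm equal to $k$.
\end{thm}

(2) Keeping surfaces away from $\partial M$.

Let $M$ be orientable, let $X$ be the exterior of $K$, let $T=\partial N(K)$, and let $\mu\subset T$ be an oriented meridian. The Thurston norm of $X$ counts surfaces with boundary on $\partial M$, which are of no use to us. We use instead the double $Y$ of $X$ along $\partial M$, with $Y=X$ if $M$ is closed. Let $x$ be the Thurston norm of $Y$, and let $\iota\colon H_2(X,T)\to H_2(Y,\partial Y)$ be induced by inclusion.

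\begin{thm}\label{double}
For an integer $g\geq0$, we have $g(K)\leq g$ if and only if some $a\in H_2(X,T;\Z)$ satisfies $a\cdot\mu=1$ and $x(\iota a)\leq 2g$.
\end{thm}

(3) Certifying one face of the norm ball at a time.

The certificate in \cite{LY} lists all the faces of the Thurston norm ball, and $M$ is fixed there in order to bound their number. We do not need such a bound, because a theorem of Doignon shows that $2^b$ faces suffice. Certificates of this kind are known in convex integer optimisation \cite{BOW,BCCWW}. What we must show is that a single face can be certified without knowing the others.

Let $\|\cdot\|$ be a semi-norm on $\R^d$ that is the maximum of finitely many integral linear functionals. Let $\mathcal V$ be the vertex set of their convex hull, so that $\|v\|=\max_{u\in\mathcal V}u(v)$. A \emph{frame} is a list of linearly independent vectors $v_1,\dots,v_d\in\Z^d$ with
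\[ \|v_1+\dots+v_d\|=\|v_1\|+\dots+\|v_d\|. \]
Its \emph{functional} is the linear map $u$ with $u(v_i)=\|v_i\|$ for each $i$.

\begin{thm}\label{frames}
Let $R\geq1$ be an integer bounding the semi-norms of the standard basis vectors. The functional of every frame lies in $\mathcal V$. Conversely, each element of $\mathcal V$ is the functional of a frame whose entries have absolute value at most $d!\,(2R)^{d+1}+1$.
\end{thm}

(4) Encoding a graph in a knot.

For a graph $G$, let $m(G)$ be the least number of edges whose removal makes $G$ bipartite. We write $\eg$ for the Euler genus of a surface, which is twice the genus in the orientable case.

\begin{thm}\label{graph}
Let $V$ be a solid torus or a solid Klein bottle. Given a connected graph $G$ with $q\geq1$ edges and maximum degree at most three, put $n=2q+10$. One can construct in polynomial time a diagram of a knot $K\subset V$ such that:
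\begin{enumerate}
\item $K$ has a spanning surface $\Sigma\subset V$ with $\eg(\Sigma)\leq n\,m(G)+2q+4$, and $\Sigma$ is orientable if $V$ is a solid Klein bottle;
\item for every embedding of $V$ in the interior of a 3-manifold $M$, every spanning surface $\Sigma\subset M$ for $K$ satisfies $\eg(\Sigma)\geq n\,m(G)-3$.
\end{enumerate}
\end{thm}

The proof works with $\Z/2$ coefficients. It bears on Seifert surfaces because, in a solid Klein bottle, every surface in the mod 2 homology class of a meridian disc is orientable. Such surfaces may be one-sided.

\subsection{Limits of the results}

The dependence on $b$ in Theorem \ref{betti} cannot be made polynomial unless $\mathbf{NP}=\textbf{co-NP}$, by \cite{AHT}. The following result makes this more precise.

\begin{thm}\label{sat}
Given a formula in conjunctive normal form with $b$ variables, one can construct in polynomial time an instance of \textsc{3-manifold knot genus}, with $M$ closed and orientable and $b_1(M)=b$, such that $g(K)\leq g$ if and only if the formula is satisfiable.
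\end{thm}

Suppose that membership of \textbf{co-NP} extended to a range $b_1(M)\leq\beta(t)$ with $\beta(t)/\log t\to\infty$. By subdividing until $t\geq 2^{\delta b}$ for a small $\delta>0$, we could then refute every unsatisfiable formula of length $L$, with clauses of any width, in non-deterministic time $2^{\epsilon b}L^{O(1)}$ for any fixed $\epsilon>0$. We claim only this implication, and not that the logarithmic range is optimal. In particular we assume no form of the Exponential Time Hypothesis, of which a disproof has been announced (see the references in \cite{DRW}).

We also do not prove that the problem in Theorem \ref{main}(2) lies in \textbf{NP}; the proof in \cite{AHT} is for orientable manifolds.

\section{Preliminaries}

We work in the piecewise linear category, and intersections are taken to be transverse. The interior of $A$ is denoted by $A^\circ$. Reductions are polynomial-time many-one reductions.

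\subsection{Surfaces}

The \emph{Euler genus} of a compact connected surface is $\eg(S)=2-\chi(S)-|\partial S|$. For a disconnected surface, we sum over the components. Capping a boundary circle with a disc does not change $\eg$. Cutting along a two-sided simple closed curve lowers it by $2$ if the curve is non-separating, and preserves it otherwise. Hence $\eg(S')\leq\eg(S)$ for every compact subsurface $S'\subset S$, and adding a tube raises $\eg$ by at most $2$.

\begin{lem}\label{fibred}
Let $E$ be the exterior of a fibred knot in $S^3$ of genus $h\geq1$. If a properly embedded oriented surface $P$ represents $k$ times a generator of $H_2(E,\partial E)$, then the genera of its components sum to at least $|k|h$.
\end{lem}

\begin{proof}
A separating component represents zero, and a non-separating one represents a generator. So we may assume that $P$ is connected and non-separating. Its essential boundary curves are then longitudes. Cap off $P$ to a closed surface $\hat P$ in the zero surgery, which fibres with closed fibre $F$ of genus $h$. Then $[\hat P]=\pm[F]$. Loops in $\hat P$ can be pushed off $\hat P$, so $\hat P$ lifts to the cyclic cover $F\times\R$, where it is homologically non-trivial. It therefore maps to $F$ with non-zero degree, and so has genus at least $h$.
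\end{proof}

\subsection{Thurston norm}\label{sec:norm}

For an oriented surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components. The \emph{Thurston norm} of an integral second homology class of a compact orientable 3-manifold is the least value of $\chi_-$ on its embedded representatives. It extends to a semi-norm on real homology, which is the maximum of finitely many integral linear functionals \cite{Th}.

A simplicial cocycle $\phi$ on a triangulation with $t$ tetrahedra is dual to a normal surface with $O(t\max_e|\phi(e)|)$ normal discs, where $e$ runs over the edges. Its norm obeys the same bound.

By a theorem of Gabai \cite[Corollary 6.18]{Ga}, if a class in $H_2$ is represented by a map of a closed oriented surface $S$, then its Thurston norm is at most $\chi_-(S)$.

\subsection{Integer programming}\label{sec:IP}

We use the following theorem \cite{Do}; see also \cite[Theorem 16.5]{Sch}.

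\begin{thm}[Doignon]\label{doignon}
If a finite system of linear inequalities in $b$ variables has no integral solution, then some subsystem of at most $2^b$ inequalities has none.
\end{thm}

For a rational system in $b$ variables with bit length $L$, Kannan's algorithm \cite{Ka} decides whether there is an integral solution in deterministic time $(b+1)^{O(b)}L^{O(1)}$. The preprint \cite{IP} gives a deterministic algorithm with running time $2^{O(b)}L^{O(1)}$. The Smith normal form of an integer matrix, with its transformation matrices, can be computed in polynomial time \cite{KB}.

\subsection{Bipartite subgraphs}\label{sec:cut}

The number $m(G)$ is the least number of monochromatic edges in a 2-colouring of the vertices, so computing it amounts to finding the size of a maximum cut. Yannakakis \cite{Ya} proved that deciding whether $m(G)\leq k$ is \textbf{NP}-complete for simple graphs of maximum degree three.

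We may require $G$ to be connected. To arrange this, delete isolated vertices, subdivide one edge of each component twice, and join the components in a chain by bridges between the new vertices, using each at most once. None of these operations changes $m(G)$.

\section{Main theorems}

We now deduce the main theorems from Theorems \ref{double}, \ref{frames} and \ref{graph}, whose proofs occupy Sections \ref{sec:double}--\ref{sec:knot}.

\begin{proof}[Proof of Theorem \ref{betti}]
Fill any spheres in $\partial M$ with balls. This preserves $g(K)$ and $b_1(M)$, does not raise $b_2(M)$, and ensures that $b_2(M)\leq b_1(M)$. So we may assume that $b=b_2(M)$.

\medskip
\textbf{Step 1}: Parametrising the classes.

Barycentric subdivision gives triangulations of $X$ and $Y$ with $O(t)$ tetrahedra, and a simplicial meridian $\mu$. By excision, there is an exact sequence
\[ 0\to H_2(M)\to H_2(X,T)\to H_1(N(K))\cong\Z, \]
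whose last map is $a\mapsto a\cdot\mu$. So the classes with $a\cdot\mu=1$, if there are any, form a coset of a lattice of rank $b$.

Lefschetz duality identifies $H_2(X,T)$ with $H^1(X,\partial M)$, and $\iota$ with the extension of cocycles by zero. Using Smith normal form, we decide in polynomial time whether some class takes the value $1$ on $\mu$. If none does, then $g(K)=\infty$ and we accept. Otherwise, we compute cocycles $\phi_0,\dots,\phi_b$ such that these classes are exactly
\[ [\phi_0+z_1\phi_1+\dots+z_b\phi_b],\qquad z\in\Z^b. \]
Extend the $\phi_i$ by zero to $Y$, and define $\|(z_0,\dots,z_b)\|=x(\sum_i z_i\phi_i)$. By Section \ref{sec:norm}, Theorem \ref{frames} applies to this semi-norm, with $d=b+1=O(t)$ and with a computable $R$ having polynomially many digits. By Theorem \ref{double}, we have $g(K)>g$ if and only if the system
\begin{equation}\label{system}
u(1,z_1,\dots,z_b)\leq 2g\qquad(u\in\mathcal V)
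\end{equation}
has no solution in $\Z^b$.

\medskip
\textbf{Step 2}: The certificate.

The certificate lists at most $2^b$ frames, with entries bounded as in Theorem \ref{frames}. For each frame $v_1,\dots,v_d$, it gives the numbers $\|v_1\|,\dots,\|v_d\|$ and $\|v_1+\dots+v_d\|$, each with a certificate from Theorem \ref{lackenby}.

The verifier checks these $d+1$ certificates, checks linear independence and the additivity equation, and computes the functional of the frame. All the cocycles involved have polynomially many digits, so this takes polynomial time per frame. The functionals determine at most $2^b$ inequalities $u(1,z)\leq2g$. The verifier accepts if these have no integral solution. By Section \ref{sec:IP}, the running time is as claimed.

\medskip
\textbf{Step 3}: Correctness.

If the verifier accepts, then by the first part of Theorem \ref{frames} it has found a subsystem of \eqref{system} with no integral solution. Hence $g(K)>g$. Conversely, if $g(K)>g$, then Theorem \ref{doignon} gives such a subsystem with at most $2^b$ inequalities, and the second part of Theorem \ref{frames} provides the frames.
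\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{crosscap}]
Theorem \ref{main}(1) is a special case of Theorem \ref{betti}.

For the hardness statements, take an instance $(G,k)$ from Section \ref{sec:cut}, with $G$ connected. If $M$ is non-orientable, let $V$ be a regular neighbourhood of an orientation-reversing simple closed curve; this is a solid Klein bottle. For Theorem \ref{crosscap}, let $V$ be a standard solid torus in $S^3$. Construct $K$ by Theorem \ref{graph}, and define the integer $g$ by $2g=nk+2q+4$.

If $m(G)\leq k$, then $K$ has a spanning surface with $\eg\leq2g$, which is orientable when $V$ is a solid Klein bottle. If $m(G)\geq k+1$, then every spanning surface has
\[ \eg\geq nk+n-3=2g+3. \]
So in the non-orientable manifold $M$, we have $g(K)\leq g$ if and only if $m(G)\leq k$. Lemma \ref{subdivide} converts the diagram of $K$ to a triangulation, and this proves Theorem \ref{main}(2).

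A spanning surface has first Betti number $\eg$, and it can be made non-orientable at a cost of $1$ by adding a small half-twisted band. So in $S^3$, the crosscap number of $K$ is at most $2g+1$ if and only if $m(G)\leq k$.
\end{proof}

\section{Doubling along the boundary}\label{sec:double}

We fold a surface in a double back into one half, as is done in \cite[Section 3]{AHT}, and use Gabai's theorem to recover an embedded surface.

\begin{proof}[Proof of Theorem \ref{double}]
A suitably oriented Seifert surface of genus at most $g$ gives a class $a$ as required. Conversely, suppose that $a$ is given. Then $\partial a$ is represented by a curve $\ell\subset T$ that meets $\mu$ once and is null-homologous in $X$. The boundary of any compressing disc for $T$ in $X$ has zero intersection number with $a$, and so is parallel to $\ell$. If there is such a disc, then $g(K)=0$. We may therefore assume that $T$ is incompressible in $X$.

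The manifold $M'=Y\cup_T N(K)$ has empty or toroidal boundary. In such a manifold, if $[\ell]$ bounds a class of Thurston norm $y$ in the knot exterior, then the knot has genus at most $(y+1)/2$ \cite[Lemma 3.1]{LY}. So $\ell$ bounds a connected oriented surface in $Y$ of genus $g'\leq g$. Composing with the folding map $Y\to X$ gives a singular surface in $X$ of genus $g'$ with boundary $\ell$. Since $T$ is $\pi_1$-injective, $g'\geq1$.

Now double $X$ along $T$. The singular surface doubles to a closed one with $\chi_-=4g'-2$. By Gabai's theorem, its class has an embedded representative $S$ with $\chi_-(S)\leq4g'-2$. The curves $S\cap T$ represent $\pm[\ell]$ in $H_1(T)$. Remove those that are inessential in $T$ by surgery along innermost discs, which does not raise $\chi_-$. By incompressibility, no piece of $S$ cut along $T$ is now a disc. In particular, any sphere components miss $T$, and we discard them.

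All the remaining pieces have $\chi\leq0$. So one of the two halves of $S$ has $-\chi\leq2g'-1$. Regard this half as a surface in $X$. Its boundary lies entirely in $T$, and consists of copies of $\ell$ with algebraic sum $\pm\ell$. Join adjacent, oppositely oriented copies by annuli, pushed into $X$, until only one is left. This preserves $\chi$ and orientability, and every component still has $\chi\leq0$. The component with boundary is thus a Seifert surface of genus at most $g'$.
\end{proof}

\section{Certifying a face of the norm ball}

The additivity condition in the definition of a frame is the test used in \cite[Section 7]{LY} to show that classes lie over a common face.

\begin{proof}[Proof of Theorem \ref{frames}]
Given a frame, choose $u\in\mathcal V$ with $u(\sum v_i)=\|\sum v_i\|$. Then $\sum u(v_i)=\sum\|v_i\|$, while $u(v_i)\leq\|v_i\|$ for each $i$. So equality holds for each $i$, and $u$ is the functional of the frame.

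Conversely, let $u\in\mathcal V$. As $u$ is a vertex, the polyhedron
\[ \{w\in\R^d : (u-u')(w)\geq1\text{ for all }u'\in\mathcal V-\{u\}\} \]
is non-empty. Elements of $\mathcal V$ have coefficients of absolute value at most $R$, so those of $u-u'$ are at most $2R$. A minimal non-empty face of the polyhedron is an affine subspace defined by at most $d$ of the equations $(u-u')(w)=1$. Apply Cramer's rule to find a point on it, and multiply by the absolute value of the common denominator. This gives an integral point $w$ of the polyhedron with $|w_i|\leq d!\,(2R)^d$.

Put $v_i=2Rw+e_i$, where $e_i$ is the $i$th standard basis vector. Then $(u-u')(v_i)\geq2R-2R=0$ for all $u'\neq u$. So $\|\cdot\|$ agrees with $u$ on each $v_i$ and on their sum. The determinant of $(v_1,\dots,v_d)$ is $1+2R\sum_iw_i$, which is odd and hence non-zero. Thus the $v_i$ form the required frame.
\end{proof}

\section{A curve that follows a graph}\label{sec:wire}

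Let $G$, $q$ and $n$ be as in Theorem \ref{graph}, and note that $n$ is even. Let $U$ be a solid torus or solid Klein bottle with meridian disc $D$. Let $\omega$ be the non-zero element of $H^1(U;\Z/2)$, which is dual to $D$. In this section we build a curve $J\subset U$ such that a surface dual to $\omega$ needs Euler genus about $n\,m(G)$ in order to avoid $J$.

\subsection{A tangle}

The exterior $E$ of the trefoil has a strong inversion. Its quotient is a ball $B$, and $E\to B$ is a double cover branched over two properly embedded arcs, whose union we call $\tau$. We say that a simple closed curve in $\partial B-\tau$ is \emph{balanced} if it has two endpoints of $\tau$ on each side.

\begin{lem}\label{tangle}
Let $Q$ be a connected planar surface, properly embedded in $B$ and disjoint from $\tau$, whose boundary curves are all balanced. Then $Q$ does not separate the two arcs of $\tau$.
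\end{lem}

\begin{proof}
Balanced curves lift to closed curves in $E$, and the boundary curves generate $H_1(Q)$. So $Q$ lifts to two disjoint copies. Suppose that a path from one arc of $\tau$ to the other crosses $Q$ an odd number of times. Its preimage is a loop that crosses each copy an odd number of times. So each copy is a non-separating planar surface in $E$, contrary to Lemma \ref{fibred}.
\end{proof}

\subsection{The construction}

Embed $G$ in $U^\circ$ so that the vertices miss $D$ and each edge crosses $D$ exactly once. Let $H$ be a thin regular neighbourhood of $G$, with a 0-handle $H_v$ for each vertex $v$ and a 1-handle for each edge. Then $D\cap H$ consists of one cross-sectional disc in each 1-handle. Fix a vertex $v_0$.

Place $n$ disjoint copies $G^1,\dots,G^n$ of $G$ in $H^\circ$, running parallel along the 1-handles, with the copies $v^1,\dots,v^n$ of each vertex $v$ lying in $H_v^\circ$. For $v\neq v_0$, add inside $H_v^\circ$ exactly $4-\deg(v)$ copies of each of the edges
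\[ v^1v^2,\ v^3v^4,\ \dots,\ v^{n-1}v^n. \]
For $v=v_0$, do the same with $v^2v^3,\ v^4v^5,\ \dots,\ v^nv^1$. The result is a connected 4-valent graph $\Gamma\subset H^\circ$, which therefore has an Euler circuit.

Around each vertex $y$ of $\Gamma$ choose a small ball $B_y$. The Euler circuit divides the four points of $\Gamma\cap\partial B_y$ into two pairs. Replace $(B_y,\Gamma\cap B_y)$ by a copy of $(B,\tau)$ whose arcs join these pairs. This turns $\Gamma$ into a single closed curve $J$.

Since $J$ meets $D$ in $nq$ points, $\omega(J)=0$. In particular $J$ is orientation-preserving, so a thin regular neighbourhood $W\subset H^\circ$ of $J$ is a solid torus. Finally, fix an arc $\delta$ from $\partial D$ to a point $p\in J\cap H_{v_0}^\circ$. Choose it so that its interior lies in $U^\circ-(D\cup J)$ and it misses every handle of $H$ except $H_{v_0}$.

\begin{lem}\label{upper}
There is a connected properly embedded surface $S\subset U$ with $\partial S=\partial D$ and $\eg(S)\leq n\,m(G)+2q$. It lies in $D\cup H$, and it misses $W$ and the interior of $\delta$. If $U$ is a solid Klein bottle, then $S$ is orientable.
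\end{lem}

\begin{proof}
Colour the vertices of $G$ black and white, with $m(G)$ monochromatic edges and with $v_0$ white. Start with the union of $D$ and the spheres $\partial H_v$ for the black vertices $v$. If an edge has $j$ black ends, this surface meets its 1-handle in $j+1$ cross-sectional discs. When $j\geq1$, remove two consecutive discs and insert the annulus between them in the boundary of the handle. This adds at most $q$ tubes, and leaves one disc for each monochromatic edge and none for the other edges.

The surface now meets $J$ in $n\,m(G)$ points, an even number. They divide $J$ into arcs. Add tubes along alternate arcs, just outside $W$, omitting the arc that contains $p$. The resulting surface misses $W$ and the interior of $\delta$, and has Euler genus at most $2q+n\,m(G)$. Let $S$ be the component containing $\partial D$.

Since $H_2(U;\Z/2)=0$, the surface $S$ is homologous to $D$, and so is dual to $\omega$. Thus the normal bundle of $S$ is non-trivial along a loop $\gamma\subset S$ exactly when $\omega(\gamma)=1$. In a solid Klein bottle, this happens exactly when $\gamma$ reverses the orientation of $U$. In that case, every loop preserves the orientation of $S$.
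\end{proof}

\subsection{The lower bound}

Suppose that $U$ lies in the interior of a 3-manifold $M$, and that $S\subset M$ is a compact surface with $\partial S\cap U^\circ=\emptyset$. Intersection with $S$ defines a homomorphism $H_1(U^\circ;\Z/2)\to\Z/2$, which is either $0$ or $\omega$. We call $S$ \emph{odd} in the second case. In both cases, $|S\cap J|$ is even.

\begin{thm}\label{lower}
Every connected odd surface $S$ satisfies $\eg(S)+|S\cap J|\geq n\,m(G)$.
\end{thm}

\begin{proof}
Choose a connected odd surface $S$ that minimises $\eg(S)+|S\cap J|$ and, subject to this, has the fewest curves of intersection with the spheres $\partial B_y$.

\medskip
\textbf{Step 1}: Every curve of $S\cap\partial B_y$ is balanced.

Otherwise, one of them bounds a disc in $\partial B_y$ whose interior misses $S$ and contains $j\leq1$ points of $J$. Surger $S$ along this disc. The result is odd, has fewer curves of intersection with the spheres, and has $2j$ extra points on $J$. If it is connected, then its Euler genus has dropped by $2$, contrary to the choice of $S$.

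If not, it has two components $S'$ and $S''$, with $S'$ odd, say. The component $S''$ contains one of the new discs, so it meets $J$ at least $j$ times. By parity, it does so at least $2j$ times. Hence $|S'\cap J|\leq|S\cap J|$. Also $\eg(S')\leq\eg(S)$, so $S'$ contradicts the choice of $S$.

\medskip
\textbf{Step 2}: An inequality in each ball.

Let $Q_y=S\cap B_y$. As $B_y$ is a ball, $Q_y$ is orientable, and $B_y-Q_y$ can be coloured with two colours that change across $Q_y$. Choose a colour taken by at least two of the four points of $J\cap\partial B_y$. Call the points of the other colour \emph{exceptional}, and let $\nu_y\leq2$ be their number. We claim that
\begin{equation}\label{local}
\nu_y\leq\eg(Q_y)+|Q_y\cap J|.
\end{equation}
We may assume that the right side is at most $1$. Since $\eg(Q_y)$ is even, $Q_y$ is then planar. If $|Q_y\cap J|=1$, then the ends of one arc have different colours and the ends of the other have the same colour, so $\nu_y=1$. If $Q_y$ misses $J$, then by Step 1 and Lemma \ref{tangle}, no component of $Q_y$ separates the two arcs. So they have the same colour, and $\nu_y=0$.

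\medskip
\textbf{Step 3}: Counting edges.

Each edge of $\Gamma$ gives an arc of $J$ outside the balls. Call the edge \emph{bad} if this arc meets $S$ or has an exceptional endpoint. By \eqref{local} and the inequality $\sum_y\eg(Q_y)\leq\eg(S)$, there are at most $\eg(S)+|S\cap J|$ bad edges.

Consider a cycle in some $G^i$ with no bad edge. Join its arcs by paths within the balls to form a loop $\gamma$. Each of these paths joins points of the same colour, so $\gamma$ meets $S$ an even number of times. As $S$ is odd, $\omega(\gamma)=0$. But each edge of $G^i$ crosses $D$ once, so the cycle has even length. Hence removing the bad edges makes each of the $n$ disjoint graphs $G^i$ bipartite, and there are at least $n\,m(G)$ bad edges.
\end{proof}

\section{A knot that encodes a graph}\label{sec:knot}

We will force spanning surfaces to avoid $J$ by placing part of the knot in $W$ as a Whitehead double. Satellites serve a similar purpose for links in \cite{La17}. We need a version of the usual cut-and-paste argument along a torus that allows one-sided surfaces and reducible manifolds.

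\begin{lem}\label{torus}
Let $Z$ be a compact 3-manifold with torus boundary in the interior of a 3-manifold $N$. Let $\Lambda\subset Z^\circ$ be empty or a knot, with $\pi_1(\partial Z)\to\pi_1(Z-\Lambda)$ injective. Let $\Sigma\subset N^\circ$ be a compact connected surface such that $\partial\Sigma\cap\partial Z=\emptyset$ and $\Sigma\cap\Lambda\subset\partial\Sigma$. Suppose that every loop in $\partial Z$ has even intersection number with $\Sigma$.

Then there is a compact surface $S\subset N-Z$ with $\partial S=\partial\Sigma-Z$, each component of which has Euler characteristic at least $\chi(\Sigma)$. Given a loop $\alpha$ in $N-(Z\cup\partial\Sigma)$, we can arrange that $S\cdot\alpha\equiv\Sigma\cdot\alpha\pmod2$.
\end{lem}

\begin{proof}
Call a curve of $\Sigma\cap\partial Z$ essential or inessential according to its type in $\partial Z$. The essential curves are parallel, and by hypothesis their number is even, say $2r$. Cut $\Sigma$ along $\partial Z$ into \emph{inner} pieces, which lie in $Z$, and \emph{outer} pieces. For a piece $P$, let $P^+$ be the result of capping its inessential curves with discs. No inner $P^+$ is a disc bounded by an essential curve, since that curve would be null-homotopic in $Z-\Lambda$.

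The outer surfaces $P^+$ can be embedded disjointly, by pushing discs of $\partial Z$ into a collar of $\partial Z$ in $Z$, with larger discs pushed further. Extend the essential curves straight across this collar. We close them up in a second, deeper collar, in one of two ways.

\emph{Case 1: some outer $P^+$ is a disc $\Delta$ bounded by an essential curve.} Take $2r$ parallel copies of $\Delta$ on one side of it. Label their boundaries $d_i$, and the essential curves $c_i$, so that they occur around the torus in the order $d_{2r},\dots,d_1,c_1,\dots,c_{2r}$. Join $d_i$ to $c_i$ by nested annuli. This caps every $c_i$ with a disc.

\emph{Case 2: there is no such disc.} Join the essential curves in adjacent pairs by $r$ annuli.

In either case, push the result out of $Z$ by an isotopy supported near the collars, and call it $S$. Its intersection with $\alpha$ is that of $\Sigma$, together with that of an even number of parallel discs in Case 1.

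Suppose that a component of $S$ is an outer piece with all its new boundary curves capped by discs. Then its Euler genus and its number of boundary curves are at most those of $\Sigma$, so its Euler characteristic is at least $\chi(\Sigma)$.

Any other component $S_0$ arises in Case 2. In that case, every $P^+$ with an essential boundary curve, whether inner or outer, has $\chi\leq0$. Glue all these surfaces together along the essential curves, as in $\Sigma$, to form a non-empty abstract surface $\Sigma'$. As $S_0$ is a union of annuli and some of these surfaces, $\chi(S_0)\geq\chi(\Sigma')$. Now $\Sigma'$ is obtained from $\Sigma$ by cutting along curves, capping with discs and discarding components. So
\[ \chi(\Sigma')\geq2-\eg(\Sigma')-|\partial\Sigma'|\geq2-\eg(\Sigma)-|\partial\Sigma|=\chi(\Sigma).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
\textbf{Step 1}: Building the knot.

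Write $V$ as $[-1,1]^2\times[0,1]$ with $(\xi,\eta,1)$ identified with $(\xi,\pm\eta,0)$, where the minus sign gives the solid Klein bottle. Diagrams are drawn by projecting along $\eta$. The two squares of side $1/2$ centred at $(\pm1/2,0)$ sweep out disjoint copies $U_1$ and $U_2$ of $V$, whose cores are homologous in $V$. Carry out the construction of Section \ref{sec:wire} in each $U_i$, obtaining $D_i$, $H_i$, $J_i$, $W_i$ and $\delta_i$.

Let $K_i\subset W_i^\circ$ be a Whitehead double of $J_i$, with the framing given by the diagram. We use two standard facts: $K_i$ bounds an orientable genus one surface $F_i\subset W_i^\circ$, and $\partial W_i$ is $\pi_1$-injective in $W_i-K_i$. Put $K_0=\partial D_1$ and $L=K_0\cup K_1\cup K_2$.

Join $K_0$ to $K_1$ and to $K_2$ by disjoint thin bands $\beta_1$ and $\beta_2$, which meet $D_1\cup F_1\cup F_2$ only in their ends. The band $\beta_1$ follows $\delta_1$ until it enters $W_1$, and then stays in $W_1$. The band $\beta_2$ meets $U_1$ only in its end on $K_0$.

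Tie a trefoil in each band, within a small ball that misses $D_1$, $H_1$, $H_2$, the boundaries $\partial U_i$ and the other band. Thus, within this ball, $\beta_i$ is a product strip in a knotted cylinder $C_i=D^2\times[0,1]$, and the closure $Z_i$ of the rest of the ball is a trefoil exterior. Let $K$ be the knot obtained from $L$ by summing along these two bands.

To draw $G$, we put its vertices in a row and take each edge once around $U_i$, which needs $O(q^2)$ crossings. The parallel copies then have $O(n^2q^2)$ crossings, and each 0-handle, with its extra edges and tangles, contributes $O(n^2)$ more. Doubling, and adding $K_0$ and the bands, keeps the size polynomial. An Euler circuit can be found in polynomial time, and hence so can a diagram of $K$. No colouring of $G$ is used.

\medskip
\textbf{Step 2}: The upper bound.

Let $S\subset U_1$ be given by Lemma \ref{upper}. Then $S\cup\beta_1\cup F_1\cup\beta_2\cup F_2$ is a spanning surface for $K$. It is a boundary connected sum of $S$, $F_1$ and $F_2$. So it has Euler genus $\eg(S)+4$, and it is orientable if $S$ is. This proves (1).

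\medskip
\textbf{Step 3}: Cutting the bands.

Let $\Sigma\subset M^\circ$ be any spanning surface for $K$. The cross-section $\Delta_i=D^2\times\{1/2\}$ of $C_i$ meets $K$ twice, so $\partial\Delta_i$ has even intersection number with any spanning surface. Since $\partial\Delta_i$ generates $H_1(Z_i)$ and $K$ misses $Z_i$, the same holds for every loop in $\partial Z_i$.

Apply Lemma \ref{torus}, with $\Lambda=\emptyset$, first to $Z_1\subset M$ and then to $Z_2\subset M-Z_1$. Each time, keep only the component containing $K$. This makes $\Sigma$ disjoint from $Z_1\cup Z_2$ without raising its Euler genus.

Now $\Sigma\cap\Delta_i$ misses $\partial\Delta_i$, so it contains an arc joining the two points of $K\cap\Delta_i$. Such an arc in a disc is unique up to isotopy fixing its endpoints, so it is isotopic to $\beta_i\cap\Delta_i$. Cutting $\Sigma$ along these two arcs therefore undoes the band sums. After an ambient isotopy, we obtain a surface $\hat\Sigma$, perhaps disconnected, with $\partial\hat\Sigma=L$ and $\eg(\hat\Sigma)\leq\eg(\Sigma)$.

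\medskip
\textbf{Step 4}: The lower bound.

Let $\alpha_i$ be a loop in $U_i^\circ-W_i$ homotopic to the core of $U_i$. The mod 2 cycle $\hat\Sigma+D_1+F_1+F_2$ has the same intersection number with $\alpha_1$ as with $\alpha_2$. The surfaces $F_1$ and $F_2$ miss both loops, while $D_1\cdot\alpha_1=1$ and $D_1\cdot\alpha_2=0$. Hence $\hat\Sigma\cdot\alpha_i$ is odd for some $i$. This is the reason for using two copies of $G$. Choose a component $\Sigma_0$ of $\hat\Sigma$ with $\Sigma_0\cdot\alpha_i$ odd.

Every loop in $\partial W_i$ is trivial in $H_1(U_i^\circ;\Z/2)$, since $\omega(J_i)=0$. The chain $\Sigma_0$, with $F_i$ added if $K_i\subset\partial\Sigma_0$, has no boundary in $U_i^\circ$. As $F_i$ misses $\partial W_i$, it follows that every loop in $\partial W_i$ meets $\Sigma_0$ evenly.

So Lemma \ref{torus} applies to $\Sigma_0$, with $Z=W_i$, $\Lambda=K_i$ and $\alpha=\alpha_i$. Some component $S$ of the resulting surface has odd intersection number with $\alpha_i$. Its boundary lies in $L-K_i$, which misses $U_i^\circ$. So $S$ is a connected odd surface disjoint from $J_i$. By Theorem \ref{lower},
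\[ n\,m(G)\leq\eg(S)\leq2-\chi(S)\leq2-\chi(\Sigma_0)=\eg(\Sigma_0)+|\partial\Sigma_0|\leq\eg(\Sigma)+3. \]
This proves (2).
\end{proof}

\section{A manifold that encodes a formula}

As in \cite{AHT}, truth assignments will correspond to homology classes of Seifert surfaces. We impose the clauses by splicing in knot exteriors, which creates no new homology.

\begin{proof}[Proof of Theorem \ref{sat}]
We may assume that $b\geq1$ and that no clause is empty. For a clause $C$ with $k_C$ literals, let $\sigma_C(z)$ be the sum of the terms $z_i$ for its positive literals and $1-z_i$ for its negative ones. List the affine functions $z_i$ and $z_i-1$ for each variable, and $\sigma_C-1$ and $\sigma_C-k_C$ for each clause, as
\[ \lambda_j(z)=a_{j0}+a_{j1}z_1+\dots+a_{jb}z_b. \]
Put $f(z)=\sum_j|\lambda_j(z)|$ and $f_0=b+\sum_C(k_C-1)$. For $z\in\Z^b$, the triangle inequality gives $f(z)\geq f_0$. Equality holds exactly when $z\in\{0,1\}^b$ and $1\leq\sigma_C(z)\leq k_C$ for each $C$, that is, when $z$ is a satisfying assignment. Put $h=\sum_{j,i}|a_{ji}|$ and $g=h(f_0+1)-1$.

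Let $M_0$ be the connected sum of $b$ copies of $S^1\times S^2$, with its standard oriented non-separating spheres $R_1,\dots,R_b$. Let $R_0$ be an oriented disc disjoint from them, and let $K=\partial R_0$. Choose disjoint oriented knots $\gamma_j\subset M_0-K$ such that $\gamma_j$ meets $R_i$ in $|a_{ji}|$ points, all with the sign of $a_{ji}$. Form $M$ by replacing each $N(\gamma_j)$ with the exterior $E_j$ of the $(2,2h+1)$ torus knot, gluing its longitude to the meridian of $\gamma_j$ and its meridian to a diagrammatic longitude. The pieces are described by diagrams of polynomial size, so $(M,K)$ can be triangulated in polynomial time.

Each gluing map extends to a map $E_j\to N(\gamma_j)$ that is an isomorphism on homology. By Mayer--Vietoris, the resulting map $M\to M_0$ is also a homology isomorphism. In particular, $b_1(M)=b$.

A suitably oriented Seifert surface $\Sigma\subset M$ maps to a class $[R_0]+\sum z_i[R_i]$ in $H_2(M_0,K)$, with $z\in\Z^b$. Its intersection number with the meridian of $E_j$ is therefore $\pm\lambda_j(z)$. The torus knot is fibred of genus $h$, so Lemma \ref{fibred}, applied to the disjoint subsurfaces $\Sigma\cap E_j$, shows that $\Sigma$ has genus at least $hf(z)$. If the formula is unsatisfiable, this exceeds $g$.

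Conversely, let $z$ be a satisfying assignment. The union of $R_0$ and the spheres $R_i$ with $z_i=1$ meets $\bigcup\gamma_j$ in at most $h$ points. Repeatedly tube together consecutive points of opposite sign, until it meets each $\gamma_j$ in $|\lambda_j(z)|$ points. This uses at most $h/2$ tubes and keeps the surface oriented. Replace the remaining meridian discs of $N(\gamma_j)$ by parallel fibres of $E_j$. The component containing $K$ is a Seifert surface of genus at most $hf_0+h/2<g+1$.
\end{proof}

\section{Other representations of the manifold and knot}\label{sec:rep}

Theorem \ref{main}(1) accepts any triangulation of $M$, and needs no identification of it with a fixed model. It therefore applies to every presentation from which a triangulation can be built in polynomial time. This includes the surgery diagrams and Heegaard diagrams of \cite[Sections 5 and 9]{LY}, so it contains the conjecture of \cite[Section 1.3]{LY} in its original form.

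On the other hand, the hardness in Theorem \ref{main}(2) does not come from any difficulty in recognising $M$. The knots are given by diagrams in one fixed solid Klein bottle, and the following lemma turns these into linear subdivisions of one fixed triangulation.

\begin{lem}\label{subdivide}
Fix a solid Klein bottle $V\subset M^\circ$. There is a triangulation $\mathcal T$ of $M$ such that, given a diagram of a knot $K$ in $V$, one can construct in polynomial time a linear subdivision of $\mathcal T$ with $K$ in its 1-skeleton.
\end{lem}

\begin{proof}
Choose $\mathcal T$ to be a simplicial complex that restricts on $V$ to a linear triangulation of the model in Section \ref{sec:knot}, with rational vertices. Embed $\mathcal T$ linearly in some $\R^k$, again with rational vertices. A diagram can be drawn on a grid of polynomial size. This realises $K$ as a polygon in $M\subset\R^k$ with polynomially many segments, each lying in a tetrahedron and having rational endpoints of polynomial bit length.

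For each segment, take $k-1$ rational hyperplanes that cut out its line, and two more that cross the line at its endpoints. Let $r$ be the total number of hyperplanes. They divide each tetrahedron into $O(r^3)$ convex cells, compatibly along faces, and $K$ is a union of cells. The barycentric subdivision of this cell complex is the required triangulation.
\end{proof}

\end{document}
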